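# Precise Black-Box Monitors for Distributed Deadlock Detection: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Services that interact through remote procedure calls can deadlock by calling one another in a cycle. Rowicki, Francalanza and Scalas designed distributed black-box monitors for such systems and proved them precise: every deadlock can be reported, and every report is true. Their proof maintains three families of invariants, two of which describe the probes in transit between monitors.

We give a short, self-contained proof of the same theorem, for the same model and algorithm. Each call is a single token that visits seven positions in a fixed order, and the facts needed about its caller hold on nested intervals of these positions. Completeness and soundness then follow by tracing one probe each. The argument also gives eventual reporting under fairness, and the correctness of delayed probe emission, which its authors left as future work.

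## 1 Introduction

A single-threaded service that makes a remote procedure call (RPC) serves nobody else until the response arrives. Generic servers in Erlang/OTP are a familiar example. When the pending calls of such services form a cycle, none of them is ever answered.

**Deadlocks and Black-Box Monitors.** Rowicki, Francalanza and Scalas [1] detect these cycles by placing a proxy monitor in front of each service. A monitor sees only the messages of its own service. It creates a fresh *probe* whenever that service makes a call. Probes travel backwards, from blocked servers to their clients, and a monitor raises an alarm when its current probe comes back. The main theorem of [1, Theorem 6.13], mechanised in Coq, says that this detection is sound and complete.

**The Challenge: Monitors with Outdated Views.** Several queues separate a monitor from the processes whose state it is trying to infer, and probes can outlive the calls that created them. The proof in [1] copes with this by describing the reachable configurations. It uses twelve well-formedness clauses, five clauses for sound monitor knowledge, and three for complete monitor knowledge. One of the last three refers to a four-clause "alarm condition", whose final clause has six alternatives. All three families must be shown to survive every transition.

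We follow individual calls instead. The life cycle of a call yields one chain of implications:

> $c$ is in the waiting set of $s$ ⟹ $c$ is locked on $s$ ⟹ the monitor of $c$ holds a probe ⟹ $c$ has no message to send.

The chain shows that nobody who waits, even indirectly, for the holder of a probe can be released. Soundness follows, because a probe reaches only services that wait for its creator. For completeness, we pick the last call of a cycle to be registered by a monitor. The probe that it triggers finds the rest of its route already in place.

**Contributions and Outline of the Paper.** We recall the correctness criterion in §2, the services in §3 and the monitors in §4. These definitions are those of [1]. Our contributions are the following.

1. In §5.1 we derive the chain above from the operational semantics, using a single token invariant.
2. In §§5.2–5.4 we deduce preciseness (Theorem 5.8) and eventual reporting (Theorem 5.9). The completeness argument needs no invariant about probes and no global progress measure.
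3. In §6 we show that the same proof covers delayed probe emission.

Related work and the origins of the ideas are discussed in §7, and §8 concludes. Our proofs use no lemma from [1] or elsewhere. They have not been mechanised.

## 2 The Correctness Criterion for Deadlock Detection Monitors

Instrumentation turns a network $N$ into a monitored network $\mathrm{instr}(N)$. Deinstrumentation extracts from a monitored network $\widehat N$ the ordinary network $\mathrm{deinstr}(\widehat N)$ that it currently represents. Both operations are defined in §4.

**Criterion 2.1 (Preciseness).** Deadlock detection is *precise* for $N$ if every $\widehat N$ reachable from $\mathrm{instr}(N)$ satisfies:

- **Completeness:** if $\mathrm{deinstr}(\widehat N)$ has a deadlock, then some monitored network reachable from $\widehat N$ reports a deadlock.
- **Soundness:** if $\widehat N$ reports a deadlock, then $\mathrm{deinstr}(\widehat N)$ has a deadlock.

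A second criterion in [1], transparency, concerns proxy monitors in general and is independent of the detection algorithm. We neither use nor reprove it.

## 3 The Model of Networks of RPC-Based Services

### 3.1 Services and Networks

Fix a set of *names*, finite or infinite. The letters $n,c,s$ denote names, and $e$ denotes a name or the anonymous client $\bot$. A *message* is a query $e(\mathsf Q)$, a response $n(\mathsf R)$ or a cast $n(\mathsf C)$. An incoming message names its sender, and an outgoing message names its recipient. The labels $?x$ and $!x$ stand for receiving and sending $x$.

**Definition 3.1 (SRPC processes).** The *abstract single-threaded RPC (SRPC) process* has the following transitions and no others:

$$
\begin{array}{ll}
\mathsf{Ready}\xrightarrow{?e(\mathsf Q)}\mathsf{Working}(e) &
\mathsf{Working}(c)\xrightarrow{!c(\mathsf R)}\mathsf{Ready}\\
\mathsf{Working}(e)\xrightarrow{!s(\mathsf Q)}\mathsf{Locked}(e,s)\qquad &
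\mathsf{Locked}(e,s)\xrightarrow{?s(\mathsf R)}\mathsf{Working}(e)\\
\mathsf{Working}(e)\xrightarrow{!s(\mathsf C)}\mathsf{Working}(e) &
\mathsf{Working}(e)\xrightarrow{\tau}\mathsf{Working}(e)\\
\mathsf{Working}(\bot)\xrightarrow{\tau}\mathsf{Ready}.
\end{array}
$$

A *process* is a state of any transition system over these labels. We write $P\lesssim G$ when the abstract state $G$ simulates $P$. Thus every transition $P\xrightarrow{\alpha}P'$ is matched by some $G\xrightarrow{\alpha}G'$ with $P'\lesssim G'$. We call $P$ an *SRPC process* if some abstract state simulates it and every process reachable from $P$, including $P$, has a transition.

In [1], SRPC processes must also not diverge. We do not need that assumption.

**Definition 3.2 (Services and networks).** An *SRPC service* $\langle i\mid P\mid o\rangle$ consists of an SRPC process $P$ and two finite queues of messages, the input queue $i$ and the output queue $o$. An *SRPC network* assigns such a service to every name.

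### 3.2 Locks and Deadlocks

**Definition 3.3 (Lock and deadlock).** The service $\langle i\mid P\mid o\rangle$ is *locked on* $s$ if:

1. $P\lesssim\mathsf{Locked}(e,s)$ for some $e$;
2. $s(\mathsf R)$ does not occur in $i$; and
3. $o$ is empty.

A *deadlocked set* is a non-empty set of names, each of whose services is locked on a member of the set. A network *has a deadlock* if it has a deadlocked set.

**Definition 3.4 (Initial network).** An SRPC network is *initial* if all its queues are empty, none of its services is locked, and its processes satisfy $P\lesssim\mathsf{Working}(e)$ only for $e=\bot$.

## 4 The Black-Box Monitors and Their Detection Algorithm

### 4.1 Monitored Networks

**Definition 4.1 (Monitored networks).** A *monitored network* assigns to each name $n$:

- a service $\langle i_n\mid P_n\mid o_n\rangle$;
- a finite *monitor queue* $m_n$ of incoming and outgoing messages $?x$, $!x$ and incoming and outgoing probes $?s(p)$, $!c(p)$;
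- a field $\mathsf{probe}_n$ holding a probe or $\bot$, a set of names $\mathsf{waiting}_n$, and a flag $\mathsf{alarm}_n$.

It *reports a deadlock* if some $\mathsf{alarm}_n$ is true. Each name $n$ can take three kinds of atomic step.

- **Process step.** $P_n$ makes a transition. The label $!x$ appends $x$ to $o_n$. The label $?x$ requires $x$ to occur in $i_n$ and removes its oldest occurrence. The label $\tau$ changes no queue.
- **Transfer step.** The first message $x$ of $o_n$ is removed, and $!x$ is appended to $m_n$.
- **Monitor step.** The first element of $m_n$ is removed and *handled* according to Table 1.

| Rule | Element handled by $n$ | Action of the algorithm | Forwarding |
|---|---|---|---|
| Q-Out | $!s(\mathsf Q)$ | set $\mathsf{probe}_n$ to a fresh probe | append $?n(\mathsf Q)$ to $m_s$ |
| Q-In | $?c(\mathsf Q)$ | add $c$ to $\mathsf{waiting}_n$; if $\mathsf{probe}_n\ne\bot$, emit it to $c$ | append $c(\mathsf Q)$ to $i_n$ |
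| R-Out | $!c(\mathsf R)$ | remove $c$ from $\mathsf{waiting}_n$ | append $?n(\mathsf R)$ to $m_c$ |
| R-In | $?s(\mathsf R)$ | set $\mathsf{probe}_n$ to $\bot$ | append $s(\mathsf R)$ to $i_n$ |
| C-Out | $!s(\mathsf C)$ | none | append $?\bot(\mathsf Q)$ to $m_s$ |
| C-In | $?\bot(\mathsf Q)$ | none | append $\bot(\mathsf Q)$ to $i_n$ |
| P-Out | $!c(p)$ | none | append $?n(p)$ to $m_c$ |
| P-In | $?s(p)$ | if $\mathsf{probe}_n=p$, set $\mathsf{alarm}_n$ to true; otherwise, if $\mathsf{probe}_n\ne\bot$, emit $p$ to each member of $\mathsf{waiting}_n$ | none |

*Table 1. Monitor steps.*

To *emit $p$ to $c$* is to put $!c(p)$ at the front of $m_n$. A *fresh* probe differs from $\bot$ and from every probe generated earlier by any monitor. We never use the word "message" for a probe.

Definition 4.1 is the semantics of [1, §4.1] with the algorithm of [1, §5] substituted in. We omit the network transition labels, on which Criterion 2.1 does not depend. Two displayed service rules in [1] write a new message at the left end of its queue, whereas the accompanying text and the well-formedness conditions have it appended. We follow the text, and Example 5.4 shows that the theorem requires this reading.

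### 4.2 Instrumentation and Runs

**Definition 4.2 (Instrumentation and deinstrumentation).** The monitored network $\mathrm{instr}(N)$ has the services of $N$. For each $n$, it has $m_n$ and $\mathsf{waiting}_n$ empty, $\mathsf{probe}_n=\bot$, and $\mathsf{alarm}_n$ false.

In a monitored network $\widehat N$, let $\mathsf{in}_n$ be $i_n$ followed by the incoming messages of $m_n$. Let $\mathsf{out}_n$ be the outgoing messages of $m_n$ followed by $o_n$. Then $\mathrm{deinstr}(\widehat N)$ assigns to $n$ the service $\langle \mathsf{in}_n\mid P_n\mid\mathsf{out}_n\rangle$.

By Definition 4.1, $\mathsf{out}_n$ behaves as a single FIFO queue. A send by $P_n$ appends to it, a transfer leaves it unchanged, and handling an outgoing message removes its first element.

**Definition 4.3 (Runs and fairness).** A *run* is a finite or infinite sequence of steps from $\mathrm{instr}(N)$, where $N$ is an initial SRPC network. It is *fair to $n$* if, whenever $m_n$ is non-empty, $n$ later takes a monitor step.

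Table 1 covers every element that can enter a monitor queue during a run, so a monitor step is possible whenever the queue is non-empty. Fairness therefore says that a monitor which can move is eventually scheduled. This is the sense in which [1] uses fairness of components [2].

## 5 Proving the Preciseness of the Monitors

Fix a run. At any point of it, write $c\to s$ if $c$ is locked on $s$ in the deinstrumented network. Edges, walks and cycles refer to this relation, and a loop counts as a cycle.

### 5.1 The Life Cycle of a Call

Attach to each name $n$ an abstract state $G_n$ with $P_n\lesssim G_n$. Choose it at the start, and let it make a matching transition whenever $P_n$ moves. By Definition 3.4, each $G_n$ starts as $\mathsf{Ready}$ or $\mathsf{Working}(\bot)$.

**Definition 5.1 (Tokens).** Let $c$ and $s$ be names, possibly equal. A *$(c,s)$-token at position $k$* is an occurrence of the item in row $k$ of Table 2. We also call it a *token of $c$*. The step listed in row $k$ is *move $k$*.

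| $k$ | Item | Move $k$ |
|---|---|---|
| 1 | $s(\mathsf Q)$ in $\mathsf{out}_c$ | $c$ handles it by Q-Out |
| 2 | $?c(\mathsf Q)$ in $m_s$ | $s$ handles it by Q-In |
| 3 | $c(\mathsf Q)$ in $i_s$ | $P_s$ receives it |
| 4 | $G_s$ is $\mathsf{Working}(c)$ or $\mathsf{Locked}(c,\cdot)$ | $P_s$ sends $c(\mathsf R)$ |
| 5 | $c(\mathsf R)$ in $\mathsf{out}_s$ | $s$ handles it by R-Out |
| 6 | $?s(\mathsf R)$ in $m_c$ | $c$ handles it by R-In |
| 7 | $s(\mathsf R)$ in $i_c$ | $P_c$ receives it |

*Table 2. The positions of a call from $c$ to $s$.*

**Lemma 5.2 (Life cycle).** *If $G_c$ is $\mathsf{Locked}(\cdot,s)$, then $c$ has exactly one token, and it is a $(c,s)$-token. If $G_c$ is not a $\mathsf{Locked}$ state, then $c$ has no token. Each token starts at position 1 and visits the positions in order. Moreover:*

- *(a) $c\in\mathsf{waiting}_s$ iff there is a $(c,s)$-token in positions 3–5;*
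- *(b) $c\to s$ iff there is a $(c,s)$-token in positions 2–5;*
- *(c) $\mathsf{probe}_c\ne\bot$ iff $c$ has a token in positions 2–6, and $\mathsf{probe}_c$ is constant while the token stays there;*
- *(d) $\mathsf{out}_c$ is empty if $c$ has a token in positions 2–7.*

*Proof.* Initially there are no tokens and no $\mathsf{Locked}$ states. Every step is of one of the following four kinds.

- $P_c$ sends $s(\mathsf Q)$. Then $G_c$ enters $\mathsf{Locked}(\cdot,s)$, and a $(c,s)$-token appears at position 1.
- Move $k$, for $k\le6$. It replaces a $(c,s)$-token at position $k$ by one at position $k+1$.
- Move 7. Then $G_c$ leaves $\mathsf{Locked}(\cdot,s)$, and a $(c,s)$-token disappears.
- A $\tau$-step, a transfer, or a step that sends, handles or receives a cast, $\bot(\mathsf Q)$ or a probe. It affects no token.

Only the first and third kinds enter or leave a $\mathsf{Locked}$ state. They preserve the client $e$ of that state, so they do not disturb position 4. The claims on the number and movement of tokens follow by induction along the run.

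For (a), the only steps that add $c$ to $\mathsf{waiting}_s$ or remove it are moves 2 and 5 of a $(c,s)$-token.

For (c), the only steps that write to $\mathsf{probe}_c$ are moves 1 and 6 of a token of $c$. The former sets it and the latter clears it.

For (d), after sending $s(\mathsf Q)$, the process $P_c$ sends nothing until move 7. So the query is the last element of $\mathsf{out}_c$. Move 1 removes it as the first element, which leaves $\mathsf{out}_c$ empty until move 7.

For (b), suppose $P_c\lesssim\mathsf{Locked}(\cdot,s)$. The process $P_c$ has a transition, which must be labelled $?s(\mathsf R)$. Since $G_c$ matches it, $G_c$ is $\mathsf{Locked}(\cdot,s)$. The converse is immediate, so clause 1 of Definition 3.3 says exactly that a $(c,s)$-token exists. Given this, clause 2 excludes exactly positions 6 and 7. By (d), clause 3 excludes exactly position 1. ∎

The four intervals in Lemma 5.2 are nested. Hence, at every point of the run,

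$$
c\in\mathsf{waiting}_s\ \Longrightarrow\ c\to s\ \Longrightarrow\ \mathsf{probe}_c\ne\bot\ \Longrightarrow\ \mathsf{out}_c\text{ is empty}.\tag{$*$}
$$

**Lemma 5.3 (Frozen walks).** *If $\mathsf{probe}_n\ne\bot$, the next step deletes no edge of any walk ending in $n$. In particular, a cycle stays for the rest of the run once it has appeared.*

*Proof.* Let $c\to s$ be an edge of the walk. Either $s=n$ or $s$ has an outgoing edge, so $\mathsf{out}_s$ is empty by $(*)$. By Lemma 5.2(b), only move 5 can delete the edge, and that move needs a message in $\mathsf{out}_s$. A cycle is a walk ending in one of its members, which holds a probe by $(*)$. ∎

**Example 5.4 (Output order matters).** Suppose that $c$ calls $s$, and $P_s$ responds. While the response is still in $o_s$, the process $P_s$ accepts a cast and calls $c$. If this query could overtake the response, both monitors would hold probes and each name would be in the other's waiting set. The probe of $c$ would travel to $s$ and back, raising a false alarm. Lemma 5.2(d) rules this out, and it is the only place where we use the order of messages.

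### 5.2 Complete Deadlock Detection

Emitted probes jump to the front of a monitor queue, so we first check that they starve nothing.

**Lemma 5.5 (No starvation).** *If the run is fair to $n$, every element of $m_n$ is eventually handled.*

*Proof.* Only outgoing probes are ever inserted ahead of a given element. They arise, finitely many at a time, from the finitely many incoming queries and incoming probes already ahead of it. So the element has finitely many predecessors in total, and each monitor step of $n$ removes one. ∎

**Proposition 5.6 (A cycle causes an alarm).** *If a cycle appears in the run, and the run is fair to its members, then one of its members raises an alarm.*

*Proof.* Write the cycle as $n_k\to\dots\to n_1\to n_0$, with $n_k=n_0$ and $k\ge1$. By Lemma 5.3, the tokens of its $k$ edges never pass position 5. By Lemma 5.5, none stays at position 2 forever. So each makes move 2 exactly once in the run, either before or after the cycle appears.

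Renumber the cycle so that the **last** of these $k$ moves is that of the $(n_1,n_0)$-token. After that move, all $k$ tokens remain in positions 3–5. By Lemma 5.2(a) and (c), for the rest of the run and for $0\le j<k$,

$$
n_{j+1}\in\mathsf{waiting}_{n_j},\qquad \mathsf{probe}_{n_j}\text{ is constant and differs from }\bot .
$$

That last move applies Q-In at $n_0$ and leaves $\mathsf{probe}_{n_0}$ unchanged. It therefore emits $p=\mathsf{probe}_{n_0}$ to $n_1$.

Suppose that $n_{j-1}$ emits $p$ to $n_j$ at that step or later, where $1\le j\le k$. By Lemma 5.5, applied first to $n_{j-1}$ and then to $n_j$, the monitor of $n_j$ later handles $p$ by P-In. If $\mathsf{probe}_{n_j}=p$, it raises an alarm. Otherwise $j<k$, and it emits $p$ to $n_{j+1}$. So an alarm is raised within $k$ hops. ∎

### 5.3 Sound Deadlock Detection

**Proposition 5.7 (An alarm implies a cycle).** *Whenever $\mathsf{alarm}_n$ is true, $n$ lies on a cycle.*

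*Proof.* The flag was set when $n$ handled an incoming probe $p=\mathsf{probe}_n$. Consider the period from just after $n$ generated $p$ up to that step. By freshness, $p$ occurs nowhere before this period, no other monitor ever stores $p$ in its $\mathsf{probe}$ field, and $\mathsf{probe}_n=p$ throughout the period.

Let $T$ be the set of names that currently have a non-empty walk to $n$. By Lemma 5.3, $T$ only grows during the period. We show, by induction on the emissions of $p$ in the period, that *once $p$ has been emitted to $c$, we have $c\in T$.*

Let $s$ emit $p$ to $c$. After this step $c\in\mathsf{waiting}_s$, so $c\to s$ by $(*)$.

- If the rule is Q-In, then $s$ emits its own probe, so $s=n$.
- If the rule is P-In, then $p$ was emitted to $s$ earlier, so $s\in T$.

In both cases $c\in T$.

Since $n$ handles an incoming $p$, that probe was emitted to $n$ earlier. Hence $n\in T$, so $n$ lies on a cycle. By Lemma 5.3 the cycle stays. ∎

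### 5.4 Deadlock Detection Preciseness Result

**Theorem 5.8 (Preciseness; [1, Theorem 6.13]).** *Let $N$ be an initial SRPC network, and let $\widehat N$ be reachable from $\mathrm{instr}(N)$.*

- **Completeness:** *if $\mathrm{deinstr}(\widehat N)$ has a deadlock, then some monitored network reachable from $\widehat N$ reports a deadlock.*
- **Soundness:** *if $\widehat N$ reports a deadlock, then $\mathrm{deinstr}(\widehat N)$ has a deadlock.*

*Proof.* Take a finite run ending in $\widehat N$. Soundness follows from Proposition 5.7, since the members of a cycle form a deadlocked set.

For completeness, a finite run creates finitely many tokens, so there are finitely many edges. Following edges inside a deadlocked set therefore leads to a cycle in that set. Extend the run by letting the members of this cycle take monitor steps in rotation. Skip those whose monitor queues are empty, and stop if all of them are empty. The extended run is fair to the members of the cycle, so it contains an alarm by Proposition 5.6. Alarms are never reset, so $\widehat N$ or a later state reports a deadlock. ∎

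**Theorem 5.9 (Eventual reporting; cf. [1, Theorem 6.14]).** *Suppose that $D$ is a deadlocked set of the deinstrumented network at some point of a run, and that the run is fair to the members of $D$. Then a member of $D$ raises an alarm in that run.*

*Proof.* As above, $D$ contains a cycle. Apply Proposition 5.6. ∎

## 6 Delayed Probe Emission

The tool DDMon reduces probe traffic by postponing the emission in rule Q-In [1, §7.2.1]. Its authors tested this strategy and listed its proof as future work [1, §9]. We formalise their description with arbitrary finite delays.

**Definition 6.1 (Delayed monitors).** Where Q-In would put $!c(p)$ in $m_n$, a *delayed* monitor starts a *timer* labelled $(c,p)$. A new *expiry step* removes a timer $(c,p)$ of $n$ and puts $!c(p)$ at the front of $m_n$. Rule R-In also cancels all timers of $n$. There are no timers initially. Fairness to $n$ additionally requires that every timer of $n$ eventually expires or is cancelled.

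**Corollary 6.2.** *Theorems 5.8 and 5.9 hold for delayed monitors.*

*Proof.* Regard a delayed probe as emitted when its timer starts. Timers affect no message or monitor field, so Lemmas 5.2 and 5.3 are unchanged. An incoming probe is still handled only by a name to which it was emitted earlier, so Proposition 5.7 is unchanged too.

In Lemma 5.5, the timers already running add only finitely many predecessors. In Proposition 5.6, the token of $n_0$ never reaches position 6. Hence the timer $(n_1,p)$ is never cancelled, and it expires. Finally, in the rotation of Theorem 5.8, let each member first expire its timers, and stop only when the members have neither timers nor queued elements. ∎

## 7 Related Work

### 7.1 The Original Proof

The proof in [1] is the only earlier proof of Theorem 5.8 that we know. Table 3 compares its obligations with ours.

| Purpose | In [1] | Here |
|---|---|---|
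| RPC discipline | Invariant with 7 client, 3 server and 2 network clauses | One token per call, and four intervals of its positions |
| Completeness | Invariant with 3 clauses; alarm condition with 4 clauses, one having 6 alternatives; lemma that the condition leads to an alarm | Follow the probe triggered by the last registered call |
| Soundness | Invariant with 5 clauses | Two-case induction on the emissions of one probe |
| Eventual reporting | Lexicographic measure, shown never to increase | Already given by the completeness argument |

*Table 3. Proof obligations.*

Several of our facts have counterparts in [1]. Its notion of client covers our positions 2–5, and its well-formedness invariant includes the analogue of Lemma 5.2(b). It also shows that deadlocks persist and correspond to cycles. The first two implications of $(*)$ and the inductive claim of Proposition 5.7 correspond to clauses of its monitor knowledge invariants.

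The saving has two sources. First, the life cycle determines the state of a call and the monitors' views of it together, so these need no separate invariants. Second, we select a step from the history of the run. We therefore never have to describe the configurations in which a detection is under way, which is the purpose of the alarm condition.

### 7.2 Deadlock Detection Based on Edge Chasing

The closest precursor of our method is the work of Chandy and Misra [3], continued with Haas [4]. In [3], a wait-for edge is grey while the request travels, black once it has been received, and white while the reply travels. Only a process without outgoing edges may reply, so cycles of grey and black edges persist. The edge life cycle and this persistence argument are their ideas: our position 2, positions 3–5 and position 6 play the roles of the three colours. They take the behaviour of edges as axioms and send probes forwards. Here that behaviour is derived from the queues of services and proxies, and probes move backwards, as in the algorithm of Mitchell and Merritt [5].

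Singling out the last participant to join a cycle is also a known device. It underlies probe initiation in [3], and Voss and Sarkar [6] use it explicitly for a shared-memory detector. In our setting, "last" must refer to registration by the server's monitor (move 2). This need not be the order in which the services became locked (move 1).

### 7.3 Proof Techniques

Counting tokens is the standard technique of place invariants for Petri nets [7]. Ang, Pîrlea and Mathur [8] develop a general methodology for replacing inductive invariants by reasoning about executions. Our argument has the same motivation, but does not use their framework.

## 8 Conclusion and Future Work

The preciseness of the monitors of [1] follows from the life cycle of a call and two short arguments about a single probe. The same reasoning gives eventual reporting and covers delayed emission.

A natural next step is to mechanise the proof, which would require an explicit representation of run histories. Another is to treat services with several outstanding calls, the AND model discussed in [1], by giving each call its own token.

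## References

[1] R. J. Rowicki, A. Francalanza and A. Scalas. Correct Black-Box Monitors for Distributed Deadlock Detection: Formalisation and Implementation. *Proc. ACM Program. Lang.* 9, OOPSLA2, Article 291, 2025. Numbering refers to the technical report, arXiv:2508.14851.

[2] R. van Glabbeek and P. Höfner. Progress, Justness, and Fairness. *ACM Computing Surveys* 52(4), 2019.

[3] K. M. Chandy and J. Misra. A Distributed Algorithm for Detecting Resource Deadlocks in Distributed Systems. *PODC*, 1982.

[4] K. M. Chandy, J. Misra and L. M. Haas. Distributed Deadlock Detection. *ACM Transactions on Computer Systems* 1(2), 1983.

[5] D. P. Mitchell and M. J. Merritt. A Distributed Algorithm for Deadlock Detection and Resolution. *PODC*, 1984.

[6] C. Voss and V. Sarkar. An Ownership Policy and Deadlock Detector for Promises. *PPoPP*, 2021. arXiv:2101.01312.

[7] T. Murata. Petri Nets: Properties, Analysis and Applications. *Proceedings of the IEEE* 77(4), 1989.

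[8] Z. Ang, G. Pîrlea and U. Mathur. Scenario Proofs for Verification of Distributed Protocols. arXiv:2610.15408, 2026.
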